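\documentclass[oneside,english]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{question}[theorem]{Question}

\DeclareMathOperator{\Def}{Def}
\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\pat}{pat}
\DeclareMathOperator{\aaa}{\mathtt{aa}}
\DeclareMathOperator{\stat}{\mathtt{stat}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\Ltwo}{\mathcal{L}^{2}_{\omega}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\BB}{\mathbb{B}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\con}{\subseteq}
\newcommand{\emp}{\varnothing}
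\newcommand{\smin}{\smallsetminus}
\newcommand{\sd}{\mathbin{\triangle}}
\newcommand{\res}{\mathord{\upharpoonright}}
\newcommand{\cpow}[1]{\mathcal{P}_{\omega_{1}}(#1)}

\begin{document}

\title[Club shooting and the failure of choice]{CLUB SHOOTING AND THE FAILURE OF CHOICE IN INNER MODELS FROM EXTENDED LOGICS}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the inner models obtained by replacing first-order logic, in the definition of $L$, with countable second-order logic or with stationary logic. We show that in each of them the Axiom of Choice can fail, even for a countable family of countable sets of reals. This answers a question of Magidor and V\"a\"an\"anen, and the corresponding question of Kennedy, Magidor and V\"a\"an\"anen. We also show that these models can equal $L$ while their variants built with truth predicates do not. The proof codes a Cohen real by club shooting, so that formulas of a fixed quantifier depth read only a part of it, and so that altering finitely many bits alters no level of the hierarchy.
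\end{abstract}

\maketitle

\section{Introduction and preliminaries}

\subsection{Introduction}

Given a logic $\LL$, Kennedy, Magidor and V\"a\"an\"anen \cite{KMV1} define an inner model by running G\"odel's construction of $L$ with $\LL$ in place of first-order logic. As in \cite{KMV2}, we denote this model by $C_o(\LL)$ (see Definition \ref{def:Co}). It always satisfies ZF. For full second-order logic it is HOD \cite{MS}, and so it satisfies the Axiom of Choice (AC) as well. In general, however, G\"odel's proof of AC needs the model to know which formula defines which set, and it is not evident that it does. Goldberg pointed out this difficulty, and for this reason the study of stationary logic $\LL(\aaa)$ in \cite[Section 3]{KMV2} uses a modified model $C(\LL)$, in which truth predicates are added at each level. Magidor and V\"a\"an\"anen \cite[Section 2]{MV} met the same obstacle for $\Ltwo$, second-order logic with quantifiers over countable relations. They also adopt the modified definition, and leave open whether $C_o(\Ltwo)$ satisfies AC.

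The closest earlier result is in the appendix of \cite{KMV2}, where AC is made to fail for a logic designed for the purpose, with infinitely many special quantifiers. In such a logic different quantifiers can reveal different generic reals, while no formula reveals them all. The logics $\Ltwo$ and $\LL(\aaa)$ each have just one kind of new quantifier, so this method does not apply to them directly.

We solve the problem for $\Ltwo$, and with it the problems for $\LL(\aaa)$ and for the combined logic $\Ltwo(\aaa)$. For each of these logics $\LL$ there is a cofinality-preserving generic extension of $L$ in which $C_o(\LL)$ contains a countable sequence of nonempty countable sets of reals with no choice function (Corollary \ref{cor:noAC}). In another such extension $C_o(\LL)=L\ne C(\LL)$, so the two definitions can differ even when both give models of ZFC (Corollary \ref{cor:differ}).

Our starting point is Ya'ar's work on iterating $C(\aaa)$ \cite{Y}. He codes information by destroying selected stationary sets, and controls the resulting inner model by computing stationarity \emph{after} the club shooting in the model \emph{before} it. Countable second-order logic does not appear in \cite{Y}. The issue of choice for stationary logic is mentioned there and set aside, as all the inner models constructed there satisfy AC.

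We have to overcome two difficulties. The first is to hide information from all formulas of a given quantifier depth, although these may use arbitrary parameters from the inner model. For this we do not take the stationary sets from a list in $L$. We add them generically, arranged in a tree whose nodes have no definable names, and put the information in the isomorphism type of the tree. The second difficulty is that a successor level of the hierarchy is formed using all formulas at once, so the level itself might reveal what no single formula does. Here we use Ya'ar's computation. Any one bit of our code can be reversed, in either direction, by shooting one more club. Truth after this forcing is expressible in $\LL$ before it, and hence reversing a bit changes none of the levels.

In section \ref{sec:tree} we construct the tree of stationary sets and analyze the effect of shooting one more club. In section \ref{sec:coding} we use it to code a Cohen real, and determine the sets of ordinals of both inner models (Theorem \ref{thm:main}).

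Several other ingredients are adapted from known ones. The recursion in section \ref{sub:P} follows Jensen's method of building in $L$ a forcing with no unintended generics \cite{J70}, which was used for trees of generics in \cite{FGK} and for a definable class modulo finite in \cite{KL}. The trees of section \ref{sub:shapes} are variants of the back-and-forth trees of computable structure theory \cite{HW}. The final symmetry argument goes back to Feferman \cite{Fe}.

\subsection{The logics and their constructible models}

\begin{definition}
The logic $\Ltwo$ extends first-order logic by quantifiers $\exists s$ over the countable relations on the domain. The logic $\LL(\aaa)$ extends first-order logic by a quantifier $\stat s$, where $M\vDash\stat s\,\varphi(s)$ means that $\{s\in\cpow M\mid M\vDash\varphi(s)\}$ is stationary; $\aaa$ is the dual quantifier. The logic $\Ltwo(\aaa)$ has both kinds of quantifiers. Countability and stationarity are evaluated in the ambient universe. The \emph{depth} of a formula is the nesting depth of the quantifiers $\exists s$ and $\stat s$ in it. First-order quantifiers are not counted.
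\end{definition}

From now on $\LL$ is one of these three logics.

\begin{definition}\label{def:Co}
Let $\Def_\LL(M)$ be the set of subsets of $M$ which are $\LL$-definable over $(M,\in)$ with parameters from $M$. Let $L'_0=\emp$ and $L'_{\alpha+1}=\Def_\LL(L'_\alpha)$, take unions at limits, and set $C_o(\LL)=\bigcup_\alpha L'_\alpha$.
\end{definition}

The levels $L'_\alpha$ are transitive, $\alpha\con L'_\alpha$, and $|L'_\alpha|=|\alpha|$ for infinite $\alpha$. We need only the following about the two models.

\begin{fact}[\cite{KMV1}, {\cite[Section 3]{KMV2}}, {\cite[Section 2]{MV}}]\label{fact:models}
$C_o(\LL)$ is an inner model of $\mathrm{ZF}$. $C(\LL)$ is an inner model of $\mathrm{ZFC}$ contained in $\mathrm{HOD}$. It is the union of an increasing hierarchy of transitive sets $J'_\alpha$, and for each of them the $\LL$-theory of $(J'_\alpha,\in)$, with parameters from $J'_\alpha$, is an element of $C(\LL)$.
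\end{fact}

All the universes in which we evaluate $\LL$ will be extensions of $L$ by $\omega_1$-preserving posets of size $\omega_1$. They have the same cofinalities as $L$, and each club of $\omega_2$ in them contains a constructible club.

\subsection{Almost disjoint coding}

We call a poset \emph{homogeneous} if any two conditions have extensions below which the poset is isomorphic. In this case the trivial condition decides every statement with parameters in the ground model.

Fix a sequence $\langle r_\xi\mid\xi<\omega_1\rangle$ of almost disjoint infinite subsets of $\omega$, definable over $L_{\omega_1}$ without parameters. For $z\con\omega$ let
\[
Y_z=\{\xi<\omega_1\mid z\cap r_\xi\text{ is finite}\}.
\]
For $Y\con\omega_1$, the Jensen--Solovay poset $\mathrm{AD}(Y)$ of \cite{JS} consists of the pairs $(\sigma,F)\in2^{<\omega}\times[Y]^{<\omega}$. An extension enlarges both coordinates, and gives the value $0$ to all new points of $\bigcup_{\xi\in F}r_\xi$. This poset is $\sigma$-centered and adds a real $z$ with $Y_z=Y$.

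\begin{definition}
$\BB(Y)$ is the finite support product of the posets $\mathrm{AD}(Y\sd b)$, indexed by the bounded sets $b\con\omega_1$ in $L$.
\end{definition}

The conditions of $\BB(Y)$ belong to $L_{\omega_1}$. If $Y\sd Y'$ is bounded and constructible, then reindexing gives an isomorphism $\BB(Y)\cong\BB(Y')$.

A finite support product of posets of the form $\mathrm{AD}(Y)$ is c.c.c., as is its square, in any model containing it. It is also homogeneous: extend two conditions to have the same support, the same sets $F$ and stems of the same lengths, and exchange the stems. We will use the following standard facts.

\begin{fact}\label{fact:ccc}
A c.c.c.\ forcing preserves stationary subsets of $\cpow M$, and every countable set of ground model elements in the extension is covered by a countable set of the ground model. If the square of the forcing is c.c.c., then it adds no new subset of $\omega_1$ whose proper initial segments are all in the ground model.
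\end{fact}

\subsection{Quantifying over reals}

We need $\LL(\aaa)$ to be able to quantify over all reals of the universe. Simulating such quantifiers in stationary logic goes back to \cite{SK}. The lemma we use is essentially due to Foreman and Todor\v{c}evi\'c \cite{FT}, and the game in its proof comes from Veli\v{c}kovi\'c \cite{Ve}.

Jensen's canonical $\diamondsuit$-sequence on the ordinals $\delta<\omega_2$ of cofinality $\omega$ is definable over $L_{\omega_2}$ \cite{J72}. Let $\eta_\delta$ be the $<_L$-least increasing cofinal map from $\omega$ to $\delta$, chosen inside the $\delta$th guess if that guess is cofinal. Then every constructible club of $\omega_2$, and hence every club in our universes, contains the range of some $\eta_\delta$. For a countable $s\con\omega_2$ whose supremum $\delta$ is a limit ordinal not in $s$, let
\[
\pat(s)=\{n<\omega\mid s\cap[\eta_\delta(n),\eta_\delta(n+1))\ne\emp\}.
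\]
For other $s$ let $\pat(s)=\omega$.

\begin{lemma}\label{lem:pattern}
For every infinite $z\con\omega$, the set $\{s\in\cpow{\omega_2}\mid\pat(s)=z\}$ is stationary.
\end{lemma}

\begin{proof}
Let $F:[\omega_2]^{<\omega}\to\omega_2$, and consider the following game on ordinals below $\omega_2$. Player I opens with $\gamma_0$. In round $n\ge1$, II plays $\alpha_n$ and I answers with $\xi_n,\gamma_n$ such that $\alpha_n\le\xi_n<\gamma_n$. Player I wins if for every $n$ the closure of $\{\xi_1,\dots,\xi_n\}$ under $F$ is contained in $\gamma_0\cup\bigcup_{1\le j\le n}[\xi_j,\gamma_j)$. The game is closed, hence determined.

Given a strategy for II, choose $\xi_1<\xi_2<\cdots$ of cofinality $\omega_1$, each closed under $F$ and under the strategy. Let $s$ be the closure of $\{\xi_n\mid n\ge1\}$ under $F$, and let $\gamma_n<\xi_{n+1}$ be a strict upper bound of $s\cap\xi_{n+1}$. These moves are legal and defeat the strategy. So I has a winning strategy $\tau$.

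Choose $\delta$ such that each $\eta_\delta(n)$ is closed under $\tau$ and exceeds its opening move. Let $n_1<n_2<\cdots$ enumerate $z$, and let II play $\alpha_j=\eta_\delta(n_j)$ against $\tau$. Then $[\xi_j,\gamma_j)\con[\eta_\delta(n_j),\eta_\delta(n_j+1))$. So the closure of $\{\xi_j\mid j\ge1\}$ under $F$ has supremum $\delta$ and pattern $z$.
\end{proof}

\begin{definition}
A transitive set $M$ is \emph{suitable} if:
\begin{enumerate}
\item $\omega\con M$, in case $\LL=\Ltwo$;
\item $\omega_1\con M$, in case $\LL=\Ltwo(\aaa)$;
\item $L_{\omega_2}$ is a subset of $M$ which is first-order definable over $M$ with parameters, in case $\LL=\LL(\aaa)$.
\end{enumerate}
\end{definition}

The level $L'_\alpha$ is suitable when $\alpha\ge\omega$, $\alpha\ge\omega_1$ or $\alpha\ge\omega_2$, respectively. For the last case, note that $L'_{\omega_2}$ satisfies ZF without Power Set, by reflection and the regularity of $\omega_2$. So its constructible universe is $L_{\omega_2}$, and this is an element of all later levels.

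\begin{lemma}\label{lem:express}
Over a suitable $M$, the logic $\LL$ can quantify over all reals $z$ and express first-order statements about $(L_{\omega_1},\in,z_1,\dots,z_n)$. If $\LL$ contains $\aaa$, it can also express ``\,$\sup(s\cap\omega_1)\in Y_z$'', and hence ``\,$Y_z$ is stationary''. The translations are effective.
\end{lemma}

\begin{proof}
With quantifiers over countable relations we can interpret second-order arithmetic, hence $H(\omega_1)$, and we can match each countable ordinal of $M$ with its codes. For $\LL(\aaa)$, represent reals by infinite subsets of $\omega$. By Lemma \ref{lem:pattern}, and since stationary sets lift from $\cpow{\omega_2}$ to $\cpow M$, some infinite $z$ satisfies $\psi(z)$ iff $M\vDash\stat s\,\psi(\pat(s\cap\omega_2))$. The remaining statements about $L_{\omega_1}$, $z$ and $s$ are then first-order over $M$.
\end{proof}

We therefore allow real variables in $\LL$-formulas over suitable sets.

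\section{Shooting clubs along a tree}\label{sec:tree}

\subsection{A tree of stationary sets}\label{sub:P}

We work in $L$. Let $\TT=\omega_1^{<\omega}$. A \emph{subtree} is a nonempty subset of $\TT$ closed under initial segments. Let $Z$ be the set of nodes whose last entry is an odd ordinal, and call these nodes \emph{marked}. So each node has $\omega_1$ marked and $\omega_1$ unmarked children. We will attach a generic set $S_t\con\omega_1$ to each node $t\ne\emp$, and shoot a club through its complement if $t$ is marked. For any family of sets indexed in this way, we write
\[
\vec S_t=(S_{t\res1},S_{t\res2},\dots,S_t).
\]
For tuples of sets of ordinals and a limit ordinal $\delta\le\omega_1$, we write $\vec X=_\delta\vec Y$ if the tuples have the same length and agree coordinatewise on $[\gamma,\delta)$ for some $\gamma<\delta$.

The forcing depends on countable sets of tuples $\Lambda_\delta$, for limit $\delta<\omega_1$, which we specify right after its definition.

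\begin{definition}\label{def:P}
Let $Z'\con\TT\smin\{\emp\}$. A condition $p\in\PP(Z')$ consists of a successor ordinal $\hgt(p)<\omega_1$ and disjoint sets $S^p_t,C^p_t\con\hgt(p)$, for $\emp\ne t\in\TT$, such that:
\begin{enumerate}
\item all but countably many of these sets are empty;
\item $C^p_t$ is closed, and is empty unless $t\in Z'$;
\item if $\delta$ is a limit point of $S^p_t$, then $\vec S^p_t=_\delta\vec X$ for some $\vec X\in\Lambda_\delta$.
\end{enumerate}
We let $q\le p$ if $p$ is the restriction of $q$ to $\hgt(p)$. We write $\PP$ for $\PP(Z)$, and regard conditions as hereditarily countable sets.
\end{definition}

The sets $\Lambda_\delta$ are defined by recursion. At a limit ordinal $\delta$ we already know the conditions of $\PP$ of height less than $\delta$. Let $\PP_\delta$ be the set of those which lie in $L_\delta$. Let $M_\delta$ be the least level of $L$ which satisfies ZF without Power Set, and contains $\PP_\delta$ and a surjection from $\omega$ onto $\delta$. Let $g_\delta$ be the $<_L$-least $\PP_\delta$-generic filter over $M_\delta$. Put $S^{g_\delta}_t=\bigcup_{p\in g_\delta}S^p_t$ and
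\[
\Lambda_\delta=\{\vec S^{g_\delta}_t\mid\emp\ne t\in\delta^{<\omega}\}.
\]
This recursion is definable over $L_{\omega_1}$ without parameters.

We note three immediate properties. First, a condition can be extended to any larger successor height without adding elements, and one new ordinal can then be put in any given $S_t$, or in $C_t$ for marked $t$. Second, a tree isomorphism $f:(\TT,Z')\to(\TT,Z'')$ induces an isomorphism $\PP(Z')\to\PP(Z'')$, which moves the $t$th sets to the node $f(t)$. Third, if $\hgt(p)=\hgt(q)$, then replacing the initial segment $p$ by $q$ is an isomorphism from the conditions below $p$ to those below $q$. This is because clause (3) concerns only final segments of $\delta$. We call this operation \emph{gluing}.

\begin{lemma}\label{lem:master}
Let $N\prec L_\theta$ be countable, for a large regular $\theta$, and let $\delta=N\cap\omega_1$. Let $p\in\PP\cap N$, and let $F$ be a finite set of nonempty unmarked nodes. There are a filter $g\con\PP\cap N$, containing $p$ and meeting every dense set in $N$, and a lower bound $p^*$ of $g$ of height $\delta+1$, such that:
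\begin{enumerate}
\item $\delta\in S^{p^*}_t$ iff $t\in F$;
\item $\vec S^{p^*}_t=_\delta\vec S^{g_\delta}_t$ whenever $\emp\ne t\in\delta^{<\omega}$.
\end{enumerate}
\end{lemma}

\begin{proof}
The transitive collapse of $N$ is a level of $L$ in which $\delta$ is uncountable, so it is contained in $M_\delta$. We have $\PP\cap N=\PP_\delta$, and a dense set $D\in N$ collapses to $D\cap N$. So $g_\delta$ meets every such $D$. In particular it contains a condition $q$ with $\hgt(q)=\hgt(p)$. The gluing which replaces $q$ by $p$ belongs to $N$, so it carries $g_\delta$ to a filter $g$ as required.

Form the union of $g$. Add $\delta$ to $C_t$ for all marked $t\in\delta^{<\omega}$, and to $S_t$ for $t\in F$. The resulting $p^*$ satisfies (1) and (2). If $\delta$ is a limit point of $S^{p^*}_t$ then $t\in\delta^{<\omega}$, so (2) shows that $p^*$ is a condition.
\end{proof}

\begin{definition}
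A tuple $\vec X=(X_1,\dots,X_n)$ of subsets of $\omega_1$, $n\ge1$, is \emph{genuine} if all proper initial segments of each $X_j$ are in $L$, the set $X_n$ is unbounded, and for every limit point $\delta<\omega_1$ of $X_n$ there is $\vec Y\in\Lambda_\delta$ with $\vec X=_\delta\vec Y$.
\end{definition}

Let $G\con\PP$ be generic over $L$ and let $W=L[G]$. Denote the generic sets by $S_t$ and $C_t$.

\begin{proposition}\label{prop:W}
\begin{enumerate}
\item $\PP$ is proper, has size $\omega_1$, and adds no countable sequences of ordinals.
\item If $t$ is marked, then $C_t$ is a club disjoint from $S_t$. If $t\neq\emp$ is unmarked, then $S_t$ is stationary and co-stationary in $W$.
\item Each $\vec S_t$ is genuine. For each genuine $\vec X\in W$ there is a unique $t$ with $\vec X=_{\omega_1}\vec S_t$.
\end{enumerate}
\end{proposition}

\begin{proof}
Clauses (1) and (2) follow from Lemma \ref{lem:master}, since $p^*$ forces $\delta$ into every club which has a name in $N$. By density each $S_t$ is unbounded, and $S_t\sd S_{t'}$ is unbounded for $t\ne t'$. This gives the first assertion of (3) and the uniqueness.

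Suppose $p$ forces that $\dot X$ is a genuine $n$-tuple and that $\dot X\neq_{\omega_1}\vec S_t$ for all $t$. Apply Lemma \ref{lem:master} to some $N$ containing $p$ and $\dot X$. Then $p^*$ forces that $\delta$ is a limit point of the last coordinate of $\dot X$. For $t\in\delta^n$ and $\gamma<\delta$, some condition in $g$ decides an ordinal above $\gamma$ at which $\dot X$ and $\vec S_t$ disagree. By elementarity there is such an ordinal below $\delta$. By clause (2) of the lemma, $p^*$ forces $\dot X\neq_\delta\vec Y$ for all $\vec Y\in\Lambda_\delta$. This is a contradiction.
\end{proof}

\subsection{Coding a subtree by reals}

Let $c\con\omega$ be Cohen generic over $W$. Then $G$ is $\PP$-generic over $L[c]$. Every countable sequence of ordinals in $W[c]$ has a countable Cohen name, which lies in $L$. So $W[c]$ and $L[c]$ have the same countable sequences of elements of $L[c]$.

We now make a part of the tree accessible to real quantifiers. The next definition is the only point where the model depends on $\LL$.

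\begin{definition}
For $A\con\TT$ in $L[c]$, let $\QQ(A)$ be the finite support product of the posets $\BB(S_t)$ for $\emp\ne t\in A$. In case $\LL=\Ltwo$, we include also the factors $\BB(C_t)$ for $t\in A\cap Z$. Fix $H\con\QQ(\TT)$ generic over $W[c]$, and for a subtree $A\in L[c]$ let
\[
W_A=W[c][H\res A].
\]
\end{definition}

If $A\con B$ then $W_B$ is a c.c.c.\ extension of $W_A$. Each $W_A$ is a c.c.c.\ extension of $W$ by a poset of size at most $\omega_1$, so it satisfies GCH.

Suppose $M\in L[c]$, and $s\in W_A$ is a countable relation on $M$. By the chain condition, $s=\{x\mid\exists h\in H\ (h,x)\in\tau\}$ for some countable set $\tau\in W[c]$ of pairs $(h,x)$, with $h\in\QQ(A)$ and $x$ a tuple from $M$. These pairs lie in $L[c]$, so $\tau\in L[c]$. Also, all conditions in $\tau$ belong to $\QQ(a)$ for some countable subtree $a\con A$ in $L[c]$. In this situation we say that $a$ \emph{supports} $s$.

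\begin{lemma}\label{lem:symmetry}
Let $A\in L[c]$ be a subtree.
\begin{enumerate}
\item Over $L[c]$, the trivial condition of $\PP*\dot\QQ(A)$ decides every statement with parameters in $L[c]$.
\item Let $f\in L$ be an automorphism of $(\TT,Z)$ which fixes pointwise a countable subtree $a\con A$, $a\in L[c]$. Then $W_A$ and $W_{f[A]}$ satisfy the same statements about elements of $L[c]$ and countable relations supported by $a$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $G'$ is obtained from $G$ by gluing, then $L[G']=W$, and each $S_t$ and $C_t$ changes by a bounded constructible set. So the two versions of $\QQ(A)$ are isomorphic by reindexing, and the reindexing is the identity at the nodes where nothing has changed. Any two conditions of $\PP$ have extensions of equal height, and $\QQ(A)$ is homogeneous. This proves (1).

For (2), suppose $W_A\vDash\Phi(s)$, where $s$ is given by a name $\tau\in L[c]$ as above. Since $\QQ(A\smin a)$ is homogeneous, some $h\in H\res a$ forces $\Phi(\tau)$ in $\QQ(A)$. Let $p\in G$ force this fact over $L[c]$. As $f$ fixes $h$ and $\tau$, the condition $f(p)$ forces that $h$ forces $\Phi(\tau)$ in $\QQ(f[A])$.

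Let $G'$ be obtained from $G$ by replacing $p$ with $f(p)$. This changes nothing at the nodes of $a$. Reindexing $H\res f[A]$ gives a generic filter $H'$ for the version of $\QQ(f[A])$ computed from $G'$, and $H'\res a=H\res a$. So $\Phi(s)$ holds in $L[c][G'][H']=W_{f[A]}$. The same argument applies to $\neg\Phi$ and to several parameters.
\end{proof}

\begin{definition}
A \emph{code} is a finite sequence of reals $z=(z_1,\dots,z_n)$ such that $(Y_{z_1},\dots,Y_{z_n})$ is genuine. It is a code \emph{for} $t$ if $(Y_{z_1},\dots,Y_{z_n})=_{\omega_1}\vec S_t$. We write $S(z)=Y_{z_n}$.
\end{definition}

\begin{lemma}\label{lem:codes}
In $W_A$, every nonempty node of $A$ has a code, and every code is a code for a unique node, which belongs to $A$.
\end{lemma}

\begin{proof}
The generic reals provide codes for the nodes of $A$. By Fact \ref{fact:ccc}, applied to $\QQ(A)$ and to Cohen forcing, every genuine tuple of $W_A$ lies in $W$. So each code is a code for a unique node $t$, by Proposition \ref{prop:W}.

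Suppose $t\notin A$. There are a real in $W_A$ with a name $\tau\in L[c]$, an ordinal $\gamma<\omega_1$, and $(p,h)\in G*(H\res A)$ forcing over $L[c]$ that $Y_\tau\smin\gamma=S_t\smin\gamma$. We may assume that $\beta=\hgt(p)$ exceeds $\gamma$. Obtain $G'$ from $G$ by reversing whether $\beta\in S_t$, and removing $\beta$ from $C_t$ if it is there. Since $\beta$ is a successor ordinal, this is a gluing at height $\beta+1$, and $p\in G'$. The poset $\QQ(A)$ is unchanged, so $G'*(H\res A)$ is generic and gives $\tau$ the same value. But $S_t\smin\gamma$ has changed, a contradiction.
\end{proof}

\begin{corollary}\label{cor:interpret}
In $W_A$, over a suitable $M$, the logic $\LL$ interprets the tree $A\smin\{\emp\}$, together with its length function and its set of marked nodes. Nodes are represented by their codes.
\end{corollary}

\begin{proof}
Being a code is a first-order property over $(L_{\omega_1},\in,z)$. So are equality and extension of the coded nodes, since we can compare the tuples by $=_{\omega_1}$. A code $z$ represents a marked node iff $S(z)$ is nonstationary, by Proposition \ref{prop:W} and the chain condition. If $\LL$ contains $\aaa$, Lemma \ref{lem:express} finishes the proof. If $\LL=\Ltwo$ then the clubs are coded as well, so the node is marked iff there is a real $w$ such that $Y_w$ is a club and $Y_w\cap S(z)$ is bounded.
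\end{proof}

\subsection{Shooting one more club}

For $S\con\omega_1$, let $\CC(S)$ consist of the nonempty \emph{constructible} closed bounded subsets of $\omega_1$ disjoint from $S$, ordered by end-extension. For $S\in W$, this is the usual club shooting poset \cite{BHK} as computed in $W$. Let $\dot C$ name the generic club, and put
\[
\RR(S)=\begin{cases}\CC(S)*\dot\BB(\dot C)&\text{if }\LL=\Ltwo,\\ \CC(S)&\text{otherwise.}\end{cases}
\]
In this subsection $A\in L[c]$ is a subtree, and $t$ denotes a nonempty unmarked node of $A$. We first check that forcing with $\RR(S_t)$ amounts to marking $t$.

\begin{lemma}\label{lem:marking}
Let $f\in L$ be an isomorphism from $(\TT,Z\cup\{t\})$ to $(\TT,Z)$. Then every extension of $W_A$ by $\RR(S_t)$ satisfies the same statements with parameters in $L[c]$ as $W_{f[A]}$.
\end{lemma}

\begin{proof}
The conditions $p\in\PP(Z\cup\{t\})$ with $\hgt(p)=\max C^p_t+1$ are dense. Splitting off $C^p_t$ identifies them with a dense subset of $\PP*\dot\CC(S_t)$. So if $C$ is $\CC(S_t)$-generic over $W_A$, then $G*C$ is $\PP(Z\cup\{t\})$-generic over $L[c]$. By the product lemma, $H\res A$ is generic over $W[c][C]$. In case $\LL=\Ltwo$, the second step of $\RR(S_t)$ supplies the factor for the newly marked node. Transporting these generics by $f$, we see that the model is an extension of $L[c]$ by $\PP*\dot\QQ(f[A])$. Now apply Lemma \ref{lem:symmetry}(1).
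\end{proof}

The next lemma is our version of the computation of stationarity in \cite[Section 2.2]{Y}. It needs an additional argument, because $W_A$ has closed bounded sets which are not conditions.

\begin{lemma}\label{lem:shoot}
Forcing with $\CC(S_t)$ over $W_A$ adds no countable sequences of ordinals. Suppose $\omega_1\con M$ and $T\con\cpow M$, with $M,T\in W_A$. Then $T$ is stationary in the extension iff
\[
\tilde T=\{s\in T\mid\sup(s\cap\omega_1)\notin S_t\}
\]
is stationary in $W_A$.
\end{lemma}

\begin{proof}
Write $\CC=\CC(S_t)$, and let $\KK\in W$ be Cohen forcing followed by $\QQ(\dot A)$. Since $S_t$ is co-stationary, $\CC$ preserves $\omega_1$ over $W$. The poset $\KK$ remains c.c.c.\ after forcing with $\CC$.

We first show that each dense open $D\con\CC$ in $W_A$ contains a dense open set from $W$. Let $\dot D$ be a $\KK$-name for a dense open set, let $y_0\in\CC$, and let $C$ be generic over $W$ extending $y_0$. Densely many conditions of $\KK$ force some initial segment of $C$ into $\dot D$. In $W[C]$ choose a maximal antichain of such conditions. It is countable, so one initial segment $y\le y_0$ of $C$ works for all its members. Thus the set $\{y\mid\ \Vdash_\KK y\in\dot D\}\in W$ is dense, as claimed.

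Now work in $W_A$. Let $N\prec H(\theta)$ be countable, containing $\CC$ and the family of its dense open subsets in $W$. Suppose $\delta=N\cap\omega_1\notin S_t$, and let $y\in\CC\cap N=\CC\cap L_\delta$. The sets $D\cap L_\delta$, for dense open $D\in N\cap W$, are dense in $\CC\cap L_\delta$ and belong to $W$. By Fact \ref{fact:ccc} they all belong to a countable family in $W$ of dense subsets of $\CC\cap L_\delta$. In $W$ build a descending sequence below $y$ meeting this family. Its union is cofinal in $\delta$ and, being a countable set in $W$, is constructible. Adding $\delta$ gives a condition which, for each dense open $D\in N$, extends a member of $D\cap N$.

As $\omega_1\smin S_t$ is stationary in $W_A$, no countable sequences are added. If $\tilde T$ is stationary, then for any condition $y$ and any name for a function $[M]^{<\omega}\to M$ we can take $N$ containing both, with $N\cap M\in\tilde T$. The condition just constructed forces that $N\cap M$ is closed under the function. So $T$ remains stationary. Conversely, the generic club makes $T\smin\tilde T$ nonstationary. Hence if $\tilde T$ is nonstationary, so is $T$ in the extension.
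\end{proof}

\begin{proposition}\label{prop:translate}
Let $M\in W_A$ be suitable and let $\varphi(\bar v)$ be an $\LL$-formula. There is an $\LL$-formula $\varphi^+(\bar v,z)$, possibly with parameters from $M$, such that the following holds in $W_A$. For every nonempty unmarked $t\in A$, every code $z$ for $t$ and all $\bar x\in M$,
\[
M\vDash\varphi^+(\bar x,z)\iff\ \Vdash_{\RR(S_t)}\text{``}M\vDash\varphi(\bar x)\text{''}.
\]
\end{proposition}

\begin{proof}
Suppose first that $\LL$ contains $\aaa$. Obtain $\varphi^+$ by recursively replacing each subformula $\stat s\,\psi$ with
\[
\stat s\,\big(\sup(s\cap\omega_1)\notin S(z)\wedge\psi^+\big).
\]
This is expressible by Lemma \ref{lem:express}. As $S(z)\sd S_t$ is bounded, Lemma \ref{lem:shoot} gives the equivalence by induction on formulas, allowing countable relations as parameters.

Now let $\LL=\Ltwo$. The posets $\RR(S(z))$ and $\RR(S_t)$ have the same generic extensions. Indeed, a sufficiently high final segment of a generic club for one is generic for the other, and this change preserves $\BB(C)$ up to isomorphism. So we may use $\RR(S(z))$. It has a dense subset $R\con L_{\omega_1}$, consisting of the pairs $(y,h)$ such that $y\in\CC(S(z))$, and $h$ is a finite function $b\mapsto(\sigma_b,F_b)$ with $F_b\con(y\sd b)\cap\max y$. The poset $R$ is definable over $(L_{\omega_1},\in,z)$.

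Call a countable set $\tau=\{(r_i,\bar m_i)\mid i\in I\}$, where $I\con\omega$, $r_i\in R$ and $\bar m_i\in M^j$, a \emph{small name}. Its value under a generic filter $K$ is the countable relation $\{\bar m_i\mid r_i\in K\}$. Every countable relation on $M$ in the extension is the value of a small name in $W_A$. To see this, take a countable $\BB(C)$-name for it in $W_A[C]$. This name lies in $W_A$ by Lemma \ref{lem:shoot}, and we can pair all of its conditions with one sufficiently long initial segment of $C$.

A condition is coded by a real, and a small name by a real together with a countable subset of $\omega\times M^j$. So $\Ltwo$ can quantify over both. Now $r\Vdash\bar x\in\tau$ iff each $r'\le r$ is compatible with some $r_i$ such that $\bar m_i=\bar x$. Also, $r\Vdash\forall s\,\psi(s)$ iff $r\Vdash\psi(\tau)$ for all small names $\tau$ of the right arity. Together with the usual clauses for negation, conjunction and universal quantification over $M$, this expresses the forcing relation for each fixed formula in $\Ltwo$ over $M$. Let $\varphi^+$ say that every condition forces $\varphi$.
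\end{proof}

\section{Coding by the shape of a tree}\label{sec:coding}

\subsection{Shapes which formulas of small depth cannot distinguish}\label{sub:shapes}

For a subtree $A$ and $t\in A$, let $A_t=\{t'\in A\mid t\con t'\}$. In what follows, children and leaves are those of $A$.

\begin{definition}
A \emph{cell} is an unmarked node with exactly two children, both of them leaves. Its \emph{weight} is the number of its marked children. For unmarked $t$ and $i<2$, we define:
\begin{enumerate}
\item $A_t$ has \emph{shape} $(0,i)$ if all children of $t$ are cells, uncountably many have weight $0$, uncountably many have weight $2$, and exactly $i$ have weight $1$.
\item $A_t$ has \emph{shape} $(n+1,i)$ if $t$ has uncountably many children $t'$, for exactly $i$ of them $A_{t'}$ has shape $(n,0)$, and for all the others $A_{t'}$ has shape $(n,1)$.
\end{enumerate}
If $A_t$ has shape $(n,1)$, then $t$ has one exceptional child. Removing this child and everything above it leaves shape $(n,0)$. We call this \emph{trimming} $A$ at $t$.
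\end{definition}

The shapes $(n,0)$ and $(n,1)$ are separated by a first-order formula $\theta_n$ in the language of marked trees. Let $\theta_0(t)$ say that some child of $t$ has exactly one marked child, and let $\theta_{n+1}(t)$ say that some child of $t$ fails $\theta_n$. If $A_t$ has shape $(n,i)$, then $\theta_n(t)$ holds iff $i=1$.

\begin{lemma}\label{lem:pivot}
A tree of shape $(n,i)$ has a nonempty first-order definable set of unmarked leaves, which we call \emph{pivots}, such that marking any one of them changes the shape to $(n,1-i)$.
\end{lemma}

\begin{proof}
For shape $(0,0)$ take the leaves of the cells of weight $0$. For $(0,1)$ take the unmarked leaf of the cell of weight $1$. For $(n+1,0)$ take the pivots above all the children of the root. For $(n+1,1)$ take the pivots above the exceptional child.
\end{proof}

Call a subtree \emph{roomy} if each of its nodes has, in $\TT$, uncountably many marked and uncountably many unmarked children outside the subtree. Suppose $A$ and $B$ are roomy, and $A_t,B_t\in L$ have the same shape. Then $A_t$ and $B_t$ are isomorphic in $L$. Any such isomorphism extends in $L$ to an automorphism of $(\TT,Z)$ which is the identity outside $\TT_t$, by matching the unused children of each node according to their marks. In the same way, if one more leaf $t'$ of $A_t$ is counted as marked, we get an isomorphism $(\TT,Z\cup\{t'\})\to(\TT,Z)$.

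\begin{theorem}\label{thm:hide}
Let $B\in L[c]$ be roomy, suppose $B_t\in L$ has shape $(m,1)$, and let $A$ be obtained by trimming $B$ at $t$. Let $M\in L[c]$, and let $\varphi$ be an $\LL$-formula of depth at most $m$. Then for all $\bar x\in M$ and all countable relations $\bar s\in W_A$ on $M$, the statement $M\vDash\varphi(\bar x,\bar s)$ is absolute between $W_A$ and $W_B$.
\end{theorem}

\begin{proof}
We prove the assertion for depth at most $n$ by induction on $n$, simultaneously for all $B$, $t$ and $m\ge n$. Connectives and first-order quantifiers preserve absoluteness, and this covers $n=0$. So assume $m\ge n+1$, and that $\varphi$ is $\exists s\,\psi$ or $\stat s\,\psi$, with $\psi$ of depth at most $n$.

If $\varphi$ holds in $W_A$, then it holds in $W_B$. Indeed, each $s$ which satisfies $\psi$ in $W_A$ does so in $W_B$, by the induction hypothesis, and a stationary set of such $s$ remains stationary in the c.c.c.\ extension $W_B$.

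Suppose now that $\varphi$ holds in $W_B$. Let $a\con A$ be a countable subtree supporting $\bar s$. Choose $\beta<\omega_1$ such that $t^\frown\xi\in a$ implies $\xi<\beta$, and choose a child $t'=t^\frown\xi'\in A$ with $\xi'\ge\beta$. Then $A_{t'}$ has shape $(m-1,1)$. Let $A'$ be obtained by trimming $A$ at $t'$, so that
\[
a\con A'\con A\con B.
\]
Both $A'_t$ and $B_t$ have shape $(m,1)$. Hence in $L$ there is an isomorphism from $B_t$ to $A'_t$ which is the identity on $A_{t^\frown\xi}$ whenever $\xi<\beta$ and $t^\frown\xi\in A$. Extend it as above to an automorphism $f\in L$ of $(\TT,Z)$. Then $f$ fixes $a$ pointwise and $f[B]=A'$. By Lemma \ref{lem:symmetry}(2), $\varphi$ holds in $W_{A'}$. Since $m-1\ge n$, the induction hypothesis applies to the pair $A'\con A$. So the argument of the previous paragraph shows that $\varphi$ holds in $W_A$.
\end{proof}

\subsection{Coding a Cohen real}

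Fix a recursive function $d:\omega\to\omega$ and let $I_n=\{k\mid d(k)<n\}$. We will hide the $k$th bit of $c$ from formulas of depth $d(k)$, while making the class
\[
[c]=\{e\con\omega\mid e\sd c\text{ is finite}\}
\]
definable by one formula. We identify subsets of $\omega$ with their characteristic functions.

Let $t_k=\langle2k,0,\dots,0\rangle$ have length $k+1$. In $L$, choose for each $k$ a roomy subtree $D^1_k$ which consists of the initial segments of $t_k$ and a tree of shape $(d(k),1)$ with root $t_k$. Let $D^0_k$ be obtained by trimming it at $t_k$. Enumerate the finite subsets of $\omega$ recursively and without repetitions as $\langle u_j\mid j<\omega\rangle$, and let $v_{j,k}=\langle2j+1,2k,0,\dots,0\rangle$ have length $k+2$.

\begin{definition}
For $e\in[c]$, let $A(e)$ be the roomy subtree
\[
\bigcup_{k<\omega}D^{e(k)}_k\ \cup\ \{t\mid t\con v_{j,k}\text{ for some }j<\omega\text{ and }k\in e\sd u_j\},
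\]
and let $W(e)=W_{A(e)}$. Let $A(e,k)$ be the tree obtained from $A(e)$ by replacing $D_k^{e(k)}$ with $D_k^{1-e(k)}$.
\end{definition}

Our final model is $W(c)$. The other models $W(e)$ serve to analyze it.

\begin{lemma}\label{lem:read}
Work in $W(c)$, and let $M$ be suitable.
\begin{enumerate}
\item Each $c\cap I_n$ is $\LL$-definable over $M$. The defining formulas depend recursively on $n$ and use the same parameters.
\item The property ``$e\in[c]$'' of a real $e$ is expressible in $\LL$ over $M$.
\end{enumerate}
\end{lemma}

\begin{proof}
We use Corollary \ref{cor:interpret}. The node $t_k$ is the unique node $t$ of length $k+1$ such that $t\res1$ is unmarked, $t$ has more than one child, and no nonempty proper initial segment of $t$ has more than one child. This definition is uniform in $k$. We have $k\in c\cap I_n$ iff, for some $m<n$, $d(k)=m$ and $\theta_m(t_k)$ holds. This proves (1). For (2), $e\in[c]$ iff there is a marked node of length $1$ such that, for all $k$, it has a leaf of length $k+2$ above it exactly when $k\in e$.
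\end{proof}

\begin{lemma}\label{lem:flip}
Let $e\in[c]$ and $k<\omega$. Then $W(e\sd\{k\})$ and $W_{A(e,k)}$ satisfy the same statements with parameters in $L[c]$. Consequently, if $e\cap I_n=c\cap I_n$, then $W(e)$ and $W(c)$ agree on $M\vDash\varphi(\bar x)$, for all $M\in L[c]$, $\bar x\in M$ and $\varphi$ of depth at most $n$.
\end{lemma}

\begin{proof}
Define an automorphism of $(\TT,Z)$ by changing a first entry $2j+1$ to $2j'+1$, where $u_{j'}=u_j\sd\{k\}$. It belongs to $L$ and carries $A(e\sd\{k\})$ to $A(e,k)$. So the first assertion follows from Lemma \ref{lem:symmetry}(2). One of $A(e)$ and $A(e,k)$ is obtained from the other by trimming at $t_k$. If $k\notin I_n$, then by Theorem \ref{thm:hide} this does not affect formulas of depth at most $n$. The second assertion follows by reversing the bits in $e\sd c$ one at a time.
\end{proof}

Let $L'_\alpha(e)$ be the $\alpha$th level of $C_o(\LL)$ as computed in $W(e)$. By Lemma \ref{lem:symmetry}(1), for $M\in L[c]$ and $\bar x\in M$ the relation
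\begin{equation}\label{eq:truth}
W(e)\vDash\text{``}M\vDash\varphi(\bar x)\text{''}
\end{equation}
between $e$, $M$, $\varphi$ and $\bar x$ is definable in $L[c]$ from constructible parameters. It says that $\PP*\dot\QQ(A(e))$ forces the quoted statement. By induction, $L'_\alpha(e)$ belongs to $L[c]$ and is uniformly definable there from $e$, $\alpha$ and constructible parameters. The main point of the construction is that it does not depend on $e$.

\begin{proposition}\label{prop:levels}
For every $e\in[c]$ and every $\alpha$, $L'_\alpha(e)=L'_\alpha(c)$.
\end{proposition}

\begin{proof}
We use induction on $\alpha$, and only the successor step needs proof. Let $M$ be the common $\alpha$th level; we may assume that $\alpha$ is infinite. Let $e\in[c]$ and $e'=e\sd\{k\}$. By symmetry, it suffices to show that a set $X\con M$ which is $\LL$-definable over $M$ in $W(e')$ is also $\LL$-definable over $M$ in $W(e)$. Let $\varphi(v)$ define $X$ in $W(e')$, with parameters from $M$.

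Let $t$ be any pivot of $A(e)_{t_k}$. By Lemma \ref{lem:pivot} and the remarks following it, there is in $L$ an isomorphism $(\TT,Z\cup\{t\})\to(\TT,Z)$ carrying $A(e)$ to $A(e,k)$. By Lemmas \ref{lem:marking} and \ref{lem:flip},
\begin{equation}\label{eq:pivot}
\text{$\varphi$ defines $X$ over $M$ in every extension of $W(e)$ by $\RR(S_t)$.}
\end{equation}
If $M$ is suitable, then by Proposition \ref{prop:translate} the set $X$ is defined in $W(e)$ by
\[
\exists z\,\big(z\text{ is a code for a pivot above }t_k\ \wedge\ \varphi^+(v,z)\big).
\]
This is expressible in $\LL$ by Lemma \ref{lem:express} and Corollary \ref{cor:interpret}, as $t_k$ and its pivots are definable in the tree. For $\Ltwo$ every infinite level is suitable, so in this case we are done.

Suppose $\LL=\Ltwo(\aaa)$ and $\alpha<\omega_1$. Then $M$ is countable, so $\stat s\,\psi(s)$ just means $\psi(M)$. As $\RR(S_t)$ adds no countable relations, \eqref{eq:pivot} shows that $\varphi$ itself defines $X$ in $W(e)$.

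Finally, suppose $\LL=\LL(\aaa)$ and $\alpha<\omega_2$. In $L[c]$, write $M$ as the union of a continuous nondecreasing chain of countable sets $\langle s_\gamma\mid\gamma<\omega_1\rangle$. In $L[c]$ and in each $W_A$, the formula $\stat s\,\psi(s)$ holds iff $\{\gamma\mid M\vDash\psi(s_\gamma)\}$ is stationary. A stationary subset of $\omega_1$ in $L[c]$ contains a stationary set from $L$, since Cohen forcing is countable. That set remains stationary in $W$ by properness, and in $W_A$ by the chain condition. By induction on formulas, with countable parameters from $L[c]$, truth over $M$ is therefore the same in $L[c]$ and in every $W_A$. So again $\varphi$ defines $X$ in $W(e)$.
\end{proof}

\subsection{The two inner models}

\begin{theorem}\label{thm:main}
Let $\LL$ be $\Ltwo$, $\LL(\aaa)$ or $\Ltwo(\aaa)$. Let $d:\omega\to\omega$ be recursive, and let $I_n=\{k\mid d(k)<n\}$. There is a cofinality-preserving generic extension of $L$, satisfying $\mathrm{GCH}$ and containing a Cohen real $c$ over $L$, in which:
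\begin{enumerate}
\item $C(\LL)=L[c]$.
\item A set of ordinals belongs to $C_o(\LL)$ iff it belongs to $L[c\cap I_n]$ for some $n$.
\item The sequence $\langle E_n\mid n<\omega\rangle$ belongs to $C_o(\LL)$, where $E_n=\{e\cap I_n\mid e\in[c]\}$.
\end{enumerate}
\end{theorem}

\begin{proof}
We work in $W(c)$.

For (1), Lemma \ref{lem:symmetry}(1) gives $C(\LL)\con\mathrm{HOD}\con L[c]$. A sufficiently large level $J'_\alpha$ has $L_{\omega_2}$ as an element, and so is suitable. By Lemma \ref{lem:read}(1), $c$ can be computed from the $\LL$-theory of this level, which belongs to $C(\LL)$ by Fact \ref{fact:models}. Hence $c\in C(\LL)$.

For (2), Lemma \ref{lem:read}(1), applied to a suitable $L'_\alpha$, gives $c\cap I_n\in C_o(\LL)$. So $L[c\cap I_n]\con C_o(\LL)$ for every $n$.

For the converse, call a set \emph{$n$-definable} if it is definable in $L[c]$ from $[c]$, $c\cap I_n$ and ordinals. Such a set is also $m$-definable for all $m\ge n$. By Proposition \ref{prop:levels}, each level $L'_\alpha$ is $0$-definable, as the common value of $L'_\alpha(e)$ for $e\in[c]$. We show by induction on $\alpha$ that every member of $L'_\alpha$ is $n$-definable for some $n$. Let
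\[
X=\{x\in L'_\alpha\mid L'_\alpha\vDash\varphi(x,\bar b)\},\qquad\bar b\in L'_\alpha .
\]
Choose $n$ at least the depth of $\varphi$ such that all the parameters $\bar b$ are $n$-definable. By Lemma \ref{lem:flip}, $x\in L'_\alpha$ belongs to $X$ iff there is $e\in[c]$ such that
\[
e\cap I_n=c\cap I_n\quad\text{and}\quad W(e)\vDash\text{``}L'_\alpha\vDash\varphi(x,\bar b)\text{''}.
\]
As the relation \eqref{eq:truth} is ordinal definable in $L[c]$, the set $X$ is $n$-definable.

Now $L[c]$ is an extension of $L[c\cap I_n]$ by the poset of finite partial functions from $\omega\smin I_n$ to $2$. Reversing finitely many coordinates is an automorphism of this poset which preserves $[c]$, and such automorphisms can make any two conditions compatible. So the trivial condition decides every statement about $[c]$, $c\cap I_n$ and ordinals. Hence an $n$-definable set of ordinals lies in $L[c\cap I_n]$.

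For (3), each member of $E_n$ is a finite modification of $c\cap I_n$, and so belongs to $C_o(\LL)$. Choose a suitable limit level containing $\bigcup_nE_n$ as a subset. By Lemma \ref{lem:read}(2), the set $\{(n,x)\mid x\in E_n\}$ is $\LL$-definable over this level.
\end{proof}

\begin{corollary}\label{cor:noAC}
Let $\LL$ be $\Ltwo$, $\LL(\aaa)$ or $\Ltwo(\aaa)$. There is a cofinality-preserving generic extension of $L$ in which $C_o(\LL)$ satisfies ``there is a countable sequence of nonempty countable sets of reals with no choice function''. In particular, if $\mathrm{ZFC}$ is consistent, it does not prove that $C_o(\LL)$ satisfies $\mathrm{AC}$, or even Countable Choice.
\end{corollary}

\begin{proof}
Apply Theorem \ref{thm:main} to a function $d$ which takes each value infinitely often. Each $E_n$ is countable in $L[c\cap I_n]$, and hence in $C_o(\LL)$. A choice function for $\langle E_n\mid n<\omega\rangle$ is coded by a real. If it belonged to $C_o(\LL)$, it would belong to some $L[c\cap I_m]$. Its value at $m+1$ is a finite modification of $c\cap I_{m+1}$. This is impossible, since $c\cap(I_{m+1}\smin I_m)$ is Cohen generic over $L[c\cap I_m]$.
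\end{proof}

\begin{corollary}\label{cor:differ}
For each of the same logics there is a cofinality-preserving generic extension of $L$ in which $C_o(\LL)=L$ and $C(\LL)=L[c]$ for a Cohen real $c$.
\end{corollary}

\begin{proof}
Take $d(k)=k$. Each $I_n$ is finite, so $C_o(\LL)$ and $L$ have the same sets of ordinals. Two inner models of ZF with the same sets of ordinals are equal if one of them satisfies AC \cite[Theorem 13.28]{Jech}.
\end{proof}

\section{Open questions}

Our proof uses the fact that the test for being genuine is definable over $L_{\omega_1}$, and that $\omega_1=\omega_1^L$. So it says nothing about universes with substantial large cardinals.

\begin{question}
Does a proper class of Woodin limits of Woodin cardinals imply that $C_o(\Ltwo)=C(\Ltwo)$?
\end{question}

We reversed only finitely many bits at a time, which suits Cohen forcing. Other symmetric models would seem to require a stronger form of Proposition \ref{prop:levels}.

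\begin{question}
Can $\omega_1$ be singular in $C_o(\Ltwo)$ or in $C_o(\LL(\aaa))$? Can one of these models satisfy Dependent Choice but not AC?
\end{question}

Finally, the clubs had to be coded by reals for $\Ltwo$, whereas for stationary logic it was important that shooting one more club adds no countable sets.

\begin{question}
Can AC fail in $C_o(\Ltwo)$ and in $C_o(\LL(\aaa))$ at the same time?
\end{question}

\end{document}
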